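\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{\bf Definition}[section]
\newtheorem{lemm}[defi]{\bf Lemma}
\newtheorem{theo}[defi]{\bf Theorem}
\newtheorem{prop}[defi]{\bf Proposition}
\newtheorem{rema}[defi]{\bf Remark}
\newtheorem{claim}{\bf Claim}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hdr}{H_{dR}}
\newcommand{\claimpf}{\noindent {\em Proof.} --- }
\newcommand{\qd}[1]{\par\rightline{#1 $\Box$}\medskip}
\renewcommand{\labelenumi}{{\rm \roman{enumi})}}
\numberwithin{equation}{section}

\title[Elementary kernels]{Integral representations with elementary kernels}
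\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laplace's method solves a linear differential equation $Ly=0$ by an
integral $\int F(t,x)\,dx$ whose kernel satisfies $LF=\partial_xG$. Let $F$
and $G$ be elementary functions, with exponentials and logarithms nested to
any depth, and let $L$ be minimal. We prove that every irreducible factor of
$L$ occurs in an exponential Gau\ss-Manin system. The kernel may also contain
hypergeometric functions of elementary arguments. It follows that Mathieu's
equation and the general Heun equation cannot be solved in this way, as
predicted by a hypothesis attributed to Whittaker. Unrestricted multiple
integrals of elementary functions, by contrast, represent the solutions of
all linear differential equations with polynomial coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $f,g$ be regular functions and $u_1,\dots,u_r$ invertible functions on a
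smooth affine complex variety $U$, and let $\lambda_1,\dots,\lambda_r\in\C$.
By an {\em exponential Gau\ss-Manin system} we mean one of the holonomic
modules
\begin{equation}\label{eq:GM}
\mathcal{H}^jf_+\big(\cO_U\,e^g\,u_1^{\lambda_1}\cdots u_r^{\lambda_r}\big)
\end{equation}
on the affine line. For $r=0$, Hien and Roucairol \cite{HR} showed that the
solutions are integrals over rapid decay cycles, extending work of Pham
\cite{pham} and of Bloch and Esnault \cite{BE}. The duality needed for
arbitrary $r$ is contained in \cite{hien}. The composition factors of the
generic fibres of the systems \eqref{eq:GM} will be called {\em Gau\ss-Manin
factors}.

This article is concerned with the converse problem: does an equation that
can be solved by a definite integral have to come from \eqref{eq:GM}? The
classical procedure, due to Euler and Laplace, is to look for a kernel
$F(t,x)$ and a second function $G(t,x)$, the {\em concomitant}, such that
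\begin{equation}\label{eq:laplace}
L(t,\partial_t)\,F=\partial_xG .
\end{equation}
Then $L$ annihilates $\int_cF\,dx$ for each contour $c$ along which the
variation of $G$ vanishes. Kernels with rational logarithmic derivatives
always satisfy such an identity \cite{AZ}, and they lead to \eqref{eq:GM}.
But the procedure makes sense for any elementary kernel, for example one built
from $\exp(te^{x^2})$ and $\sqrt{x+t+e^{x}}$. Such kernels are not holonomic,
and they do not live on a family of algebraic curves. Our main result
(Theorem \ref{thm:main}) says that they nevertheless produce no new
irreducible equations.

\begin{theo}\label{thm:intro}
Let $F$ be an elementary function of $t$ and $x$. Suppose that
$L\in\C(t)\langle\partial_t\rangle$ is a non-zero operator of least order for
which \eqref{eq:laplace} holds with an elementary $G$. Then every irreducible
factor of $L$ is a Gau\ss-Manin factor.
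\end{theo}

This is an analogue, for definite integrals, of Liouville's principle for
indefinite ones. Theorem \ref{thm:main} also admits implicitly elementary
kernels, and kernels that involve generalized hypergeometric functions of
elementary arguments.

The functions of Mathieu and Heun satisfy many integral {\em equations} with
elementary or hypergeometric kernels (see \cite{ronveaux}, \cite{EF}). An old
expectation, usually attributed to Whittaker, is that they have no integral
{\em representations} by such functions. With Theorem \ref{thm:main} we can
confirm this for Laplace's method (Propositions \ref{prop:heun} and
\ref{prop:mathieu}).

\begin{theo}\label{thm:whittaker}
None of the following equations is a factor of the minimal operator in
\eqref{eq:laplace} for an elementary kernel, or for a kernel of hypergeometric
type:
\begin{enumerate}
\item Heun's equation with singular points $0,1,a,\infty$, where $a$ is
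transcendental, the exponents are arbitrary, and the accessory parameter lies
outside a countable set;
\item Mathieu's equation $y''+(p-2q\cos 2z)y=0$ with $q\neq0$, written in the
variable $t=e^{2iz}$;
\item the cubic oscillator $y''=(t^3+pt+q)y$ with $p\neq0$.
\end{enumerate}
\end{theo}

Some restriction on the integrals is indispensable in statements of this
kind. We show in Theorem \ref{thm:universal} that the local solutions of
{\em every} linear equation with polynomial coefficients are absolutely
convergent multiple integrals of elementary analytic functions. We do not
settle the intermediate case, that of multiple integrals of elementary kernels
subject to an identity $LF=\sum\partial_{x_i}G_i$ (see Remark
\ref{rem:multi}).

The proof of Theorem \ref{thm:intro} attaches a closed differential form to
each exponential or logarithm in the kernel, as in the work of Ax \cite{ax},
Rosenlicht \cite{rosenlicht} and Risch \cite{risch}. The dual derivations vary
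the constants of integration in the kernel, and they commute with $\partial_t$
and $\partial_x$. Hence the space of kernels modulo $x$-derivatives is a module
over a polynomial ring. This is parallel to the description of a direct image
by a complex $\Omega^\bullet[\partial_t]$ used in \cite{HR}. We show that the
derived fibres of this module are built from Gau\ss-Manin factors, and that
these fibres detect every finite dimensional differential submodule.

\section{The Liouville principle}

Put $k=\C(t)$ and $\cD=k\langle\partial_t\rangle$. A differential form is
called {\em elementary} if it can be written as
$dg+\sum\lambda_i\,du_i/u_i$ with $\lambda_i\in\C$. On a variety we require
$g$ to be regular and the $u_i$ to be invertible. The Gau\ss-Manin factors are
then the composition factors of the finite dimensional $\cD$-modules
$$
\Hdr^j(Y/k,\alpha):=H^j\big(\Gamma(Y,\Omega^\bullet_{Y/k}),\,d+\alpha\big),
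$$
where $Y$ is smooth and affine over $k$ and $\alpha$ is elementary.

Let $\cS$ be the class of $\cD$-modules in which every finitely generated
submodule is finite dimensional over $k$ and has only Gau\ss-Manin factors as
composition factors. This class is stable under submodules, quotients and
filtered colimits. It is also stable under extensions, because $\cD$ is
noetherian.

\subsection{Definition}

\begin{defi}\label{def:field}
An {\bf elementary field} is a finitely generated extension $K$ of $\C(t,x)$,
together with extensions of $\partial_t$ and $\partial_x$, having the following
property. There are elementary forms
$\alpha_1,\dots,\alpha_n\in\Omega^1_{K/\C}$ which vanish on $\partial_t$ and
$\partial_x$, such that $dt,dx,\alpha_1,\dots,\alpha_n$ is a $K$-basis of
$\Omega^1_{K/\C}$.
\end{defi}

Finitely many elementary functions in Liouville's sense always lie in such a
field. Indeed, $\C(t,x)$ is an elementary field, and a basis as above remains a
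basis after a finite extension. When a transcendental element $u=e^g$ or
$g=\log u$ is adjoined, one adds $du/u-dg$ to the basis. The definition also
covers functions defined implicitly by elementary equations, such as
Lambert's function.

Let $\partial_t,\partial_x,\delta_1,\dots,\delta_n$ be the basis of
${\rm Der}(K/\C)$ dual to $dt,dx,\alpha_1,\dots,\alpha_n$. Since these forms
are closed, {\em the $n+2$ derivations commute}. The derivations $\partial_x$
and $\delta_i$ are $k$-linear.

By a {\em connection over $K$} we mean a finite dimensional $K$-vector space
$V$ with an integrable connection relative to $\C$. The above derivations act
on $V$ by commuting operators, which we denote by the same letters.

\begin{defi}\label{def:hyp}
A connection $V$ over $K$ is of {\bf hypergeometric type} if each of its
composition factors is a direct summand of a connection $\Hdr^q(X/K,\beta)$,
where $X$ is smooth and affine over $K$, the form $\beta$ is elementary, and
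$\Hdr^j(X/K,\beta)=0$ for $j\neq q$. A {\bf kernel of hypergeometric type} is
an element of such a $V$.
\end{defi}

The trivial connection $V=K$ is of hypergeometric type, and its elements are
the elementary kernels. The name is explained by the following example.

An irreducible generalized hypergeometric module is a multiplicative
convolution of rank one modules defined by elementary forms (\cite{katz},
Theorem 5.3.1). Its pull-back by a non-constant $\varphi\in K$ is therefore a
semisimple connection of the form $\Hdr^q(X/K,\beta)$ as in the definition. By
the K\"unneth formula, the same holds for tensor products of such pull-backs.
Reducible hypergeometric modules contribute in addition only Kummer modules as
composition factors. Thus a polynomial over $K$ in functions
${}_pF_q(\varphi)$ and their derivatives, with various parameters and various
$\varphi\in K$, defines a kernel of hypergeometric type. For such a kernel,
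\eqref{eq:laplace} is understood as an identity in $V$, that is, as a
consequence of the hypergeometric differential equations.

\subsection{Reduction to Gau\ss-Manin systems}

The quotient $V/\partial_xV$ is a $\cD$-module, in general of infinite
dimension over $k$.

\begin{theo}\label{thm:main}
Let $K$ be an elementary field and $V$ a connection of hypergeometric type over
$K$. Every $\cD$-submodule of $V/\partial_xV$ which is finite dimensional over
$k$ belongs to $\cS$.
\end{theo}

To deduce Theorem \ref{thm:intro}, take for $V=K$ an elementary field
containing $F$ and $G$. By the minimality of $L$, the class of $F$ generates a
submodule isomorphic to $\cD/\cD L$.

\begin{proof}
We first pass to spaces of countable dimension. The given submodule is
generated by the classes of finitely many $F_i\in V$, with
$L_iF_i=\partial_xG_i$ and $L_i\neq0$. Choose a countable algebraically closed
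subfield $C_0\subset\C$ over which the following are defined: $K$, the forms
$\alpha_i$, the connection $V$ with a composition series, the data of
Definition \ref{def:hyp}, and the $F_i,G_i,L_i$. Write $K_0$ and $V_0$ for the
models over $C_0$. Put $k_0=C_0(t)$, and $E_\C=k\otimes_{k_0}E$ for any
$k_0$-vector space $E$. Let
$$
Z=\ker(\partial_x:V_0\to V_0),\qquad H=(V_0/\partial_xV_0)_\C .
$$
Then $H$ has at most countable dimension over $k$. The given module is a
quotient of a finite dimensional $\cD$-submodule of $H$, so it suffices to
treat the latter.

Let $m=(m_1,\dots,m_n)\in\C^n$ and $\alpha_m=\sum m_i\alpha_i$. For a
$\cD$-module $E$ with commuting endomorphisms $\delta_1,\dots,\delta_n$, we
denote by $H^p_m(E)$ the cohomology of the Koszul complex of
$$
\delta_1+m_1,\ \dots,\ \delta_n+m_n ,
$$
placed in degrees $0,\dots,n$. For a connection $W$ over $K_0$, we denote by
$\Hy^p_m(W)$ the cohomology of the Koszul complex of the $n+1$ operators
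$\partial_x,\delta_1+m_1,\dots,\delta_n+m_n$ on $W_\C$. All these are
$\cD$-modules. A constant linear change of the $\delta_i$ only relabels the
points $m$.

\begin{claim}\label{cl:total}
For every subquotient $W$ of $V_0$, and all $m$ and $p$, the module
$\Hy^p_m(W)$ belongs to $\cS$.
\end{claim}

\claimpf The derivations $\partial_x,\delta_1,\dots,\delta_n$ form a commuting
basis of ${\rm Der}(K_0/k_0)$. Hence the Koszul complex is the de Rham complex
of $W$ relative to $k_0$, with scalars extended to $k$ and with differential
twisted by $\alpha_m$. The derivation $\partial_t$ commutes with this basis,
and $\alpha_m(\partial_t)=0$. Its action on cohomology is therefore the
Gau\ss-Manin connection.

By the long exact sequences we may assume that $W$ is a composition factor of
$V_0$. Passing from a direct summand to the whole module, we may then assume
that $W=\Hdr^q(X_0/K_0,\beta)$ and that the other relative cohomology modules
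vanish. The Leray spectral sequence of $X_0\to{\rm Spec}\,K_0$ has a single
row, and gives
$$
\Hy^p_m(W)\cong
H^{p+q}\big(\Gamma(X_0,\Omega^\bullet_{X_0/k_0})_\C,\ d+\beta+\alpha_m\big).
$$
The ring $\cO(X_0)$ is a filtered union of smooth finitely generated
$k_0$-algebras on which $\beta$ and the $\alpha_i$ are elementary. So the
right hand side is a filtered colimit of modules
$\Hdr^{p+q}(Y/k,\beta+\alpha_m)$.
\qd{Claim 1}

\begin{claim}\label{cl:kernel}
For all $m$ and $p$, the module $H^p_m(Z_\C)$ belongs to $\cS$.
\end{claim}

\claimpf Let $K'\subset K_0$ be the kernel of $\partial_x$. It is a finitely
generated extension of $k_0$, stable under $\partial_t$ and the $\delta_i$.
Every $k_0$-derivation of $K'$ extends to $K_0$, so the restrictions of the
$\delta_i$ span ${\rm Der}(K'/k_0)$. Number them so that
$\delta_1,\dots,\delta_r$ restrict to a basis, and write
$$
\delta_j|_{K'}=\sum_{i\le r}c_{ji}\,\delta_i|_{K'}\qquad (j>r,\ c_{ji}\in K').
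$$
Taking commutators with $\partial_t,\delta_1,\dots,\delta_r$ shows that the
$c_{ji}$ are killed by all of ${\rm Der}(K'/C_0)$. Hence $c_{ji}\in C_0$.
After a $C_0$-linear change of the $\alpha_i$, we may assume that
$\delta_j|_{K'}=0$ for $j>r$. The basis of $\Omega^1_{K'/C_0}$ dual to
$\partial_t,\delta_1,\dots,\delta_r$ then pulls back to
$dt,\alpha_1,\dots,\alpha_r$.

The space $Z$ is a $K'$-vector space, and $K_0\otimes_{K'}Z\to V_0$ is
injective, as always for the horizontal vectors of a differential module. The
operators $\partial_t,\delta_1,\dots,\delta_r$ make $Z$ a connection over $K'$.
The $\delta_j$ with $j>r$ are commuting horizontal endomorphisms of this
connection, so their characteristic polynomials have coefficients in $C_0$.
Thus $Z$ has a finite filtration by $K'$-subspaces, stable under all the
operators, such that on each graded piece $W'$ the $\delta_j$ with $j>r$ act by
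constants. It suffices to show that $H^p_m(W'_\C)\in\cS$.

If one of the constants $\delta_j+m_j$ with $j>r$ is non-zero, the Koszul
complex is acyclic. Suppose that they all vanish. The Koszul complex is then a
direct sum of shifted copies of the de Rham complex $\mathcal{C}'$ of $W'_\C$
over $K'/k_0$, twisted by $\sum_{i\le r}m_i\alpha_i$.

Now $W=K_0\otimes_{K'}W'$ is a subquotient of $V_0$. The operators
$\partial_x$ and $\delta_j+m_j$ for $j>r$ kill $W'$. Therefore the twist of $W$
by $\alpha_m$ is the pull-back of the twisted connection $W'$, and we obtain
$\cD$-linear maps
$$
H^p(\mathcal{C}')\longrightarrow\Hy^p_m(W).
$$
These maps are injective. Indeed, a class in the kernel already vanishes over a
finitely generated $K'$-subalgebra of $K_0$. It then vanishes over the residue
field $K''$ of a closed point of that algebra. The trace of the finite
extension $K''/K'$ shows that the class is zero. We conclude by Claim
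\ref{cl:total}.
\qd{Claim 2}

The two-term complex $\partial_x:(V_0)_\C\to(V_0)_\C$ has cohomology $Z_\C$
and $H$. This gives exact sequences of $\cD$-modules
\begin{equation}\label{eq:les}
\Hy^{p+1}_m(V_0)\longrightarrow H^p_m(H)\longrightarrow H^{p+2}_m(Z_\C).
\end{equation}
By Claims \ref{cl:total} and \ref{cl:kernel}, all the modules $H^p_m(H)$ belong
to $\cS$. The theorem is now a consequence of the following statement.

\begin{claim}\label{cl:detect}
Let $S$ be a composition factor of a finite dimensional $\cD$-submodule of
$H$. Then $S$ is a subquotient of $H^j_m(H)$ for some $m$ and $j$.
\end{claim}

\claimpf Among the finite dimensional submodules of $H$ having $S$ as a
composition factor, choose one, $N$, of least dimension. No proper submodule of
$N$ has the factor $S$, so every non-zero quotient of $N$ has it. Put
$$
R=\C[\delta_1,\dots,\delta_n],\qquad M=R\cdot N\subset H,
$$
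where $R$ is regarded as a polynomial ring. As a $\cD$-module, $M$ is a sum of
quotients of $N$. Hence $S$ is a subquotient of every non-zero quotient of $M$.

Let $\mathfrak{a}\subset R$ be the annihilator of $M$. By Noether
normalization, after a linear change of the $\delta_i$, the ring
$R/\mathfrak{a}$ contains a polynomial ring $\C[\delta_1,\dots,\delta_j]$ and
is finite over it. So $M$ is finitely generated over
$k[\delta_1,\dots,\delta_j]$.

It is also faithful over this ring. To see this, note that the annihilator is
stable under coefficientwise application of $\partial_t$. If it were non-zero,
we could take a non-zero element with the fewest monomials and with one
coefficient equal to $1$. The derivative of this element has fewer monomials,
so it vanishes. The element would then lie in
$\mathfrak{a}\cap\C[\delta_1,\dots,\delta_j]=0$.

By Nakayama's lemma, for all $m_1,\dots,m_j\in\C$ the module
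$$
\overline{M}=M/(\delta_1+m_1,\dots,\delta_j+m_j)M
$$
is non-zero and finite dimensional over $k$. In particular, $S$ is one of its
composition factors.

An endomorphism of a $k$-vector space of at most countable dimension has at
most countably many eigenvalues. We can therefore choose $m_1$ such that
$\delta_1+m_1$ is injective on $H$ and on $H/M$. Then $M/(\delta_1+m_1)M$
embeds in $H/(\delta_1+m_1)H$. Choose $m_2,\dots,m_j$ in the same way for the
successive quotients. We obtain an embedding
$$
\overline{M}\hookrightarrow
\overline{H}:=H/(\delta_1+m_1,\dots,\delta_j+m_j)H .
$$
The same injectivity gives, for all $m_{j+1},\dots,m_n\in\C$,
\begin{equation}\label{eq:socle}
H^j_m(H)\cong\{h\in\overline{H}\mid(\delta_i+m_i)h=0\text{ for all }i>j\}.
\end{equation}

The module $\overline{M}$ is killed by an ideal of finite codimension in $R$.
It is thus the direct sum of its $\mathfrak{m}$-primary parts, for finitely
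many maximal ideals $\mathfrak{m}$ containing
$\delta_1+m_1,\dots,\delta_j+m_j$. Filter such a part by the submodules
$\overline{M}[\mathfrak{m}^l]$ of elements killed by $\mathfrak{m}^l$.
Multiplication by generators of $\mathfrak{m}^{l-1}$ embeds
$\overline{M}[\mathfrak{m}^l]/\overline{M}[\mathfrak{m}^{l-1}]$, as a
$\cD$-module, in a finite sum of copies of $\overline{M}[\mathfrak{m}]$. Hence
$S$ is a composition factor of some $\overline{M}[\mathfrak{m}]$. By
\eqref{eq:socle}, this is a submodule of some $H^j_m(H)$.
\qd{Claim 3}

This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{rema}\label{rem:multi}
The restriction to one variable $x$ enters through \eqref{eq:les}. With several
variables of integration, intermediate cohomology modules appear, and we have
no substitute for Claim \ref{cl:kernel} for them.
\end{rema}

\section{Equations of Heun type}

By Theorem \ref{thm:main}, Theorem \ref{thm:whittaker} will follow once we know
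that the equations listed there are irreducible and are not Gau\ss-Manin
factors. In each case we show that a Gau\ss-Manin factor would have an
algebraic isomonodromic deformation. We then use the classification of the
algebraic solutions of the Painlev\'e equations.

\subsection{Moving a singular point}

Heun's equation is
\begin{equation}\label{eq:heun}
y''+\Big(\frac{b_0}{t}+\frac{b_1}{t-1}+\frac{b_2}{t-a}\Big)y'
+\frac{b_3t-q}{t(t-1)(t-a)}\,y=0 .
\end{equation}
Fix $a,b_0,\dots,b_3$. After a rank one twist independent of $q$, the monodromy
defines a point $\chi(q)$ of the ${\rm SL}_2$-character variety of the
four-punctured sphere, with local traces independent of $q$. The pure mapping
class group $\Gamma=\pi_1(\C\smallsetminus\{0,1\},a)$ acts on this variety.
Lisovyy and Tykhyy \cite{LT} have listed the finite orbits. We use only the
following consequence of their list: {\em for fixed local traces, at most
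countably many points have a finite $\Gamma$-orbit}.

\begin{prop}\label{prop:heun}
Let $a$ be transcendental. For all $q$ outside a countable set, the equation
\eqref{eq:heun} is irreducible and is not a Gau\ss-Manin factor.
\end{prop}

The link between families of local systems and finite orbits used below is
well known; see for instance \cite{LL}.

\begin{proof}
The holomorphic map $q\mapsto\chi(q)$ is not constant. Indeed, on the elliptic
curve branched over $0,1,a,\infty$, the equation takes the form
$y''=(v(z)+cq)y$, with $c\neq0$ and with an elliptic function $v$ independent of
$q$. The monodromy along a closed geodesic avoiding the poles of $v$ has a Hill
discriminant as its trace, and this is unbounded in $q$.

Reducible representations give fixed points of $\Gamma$. So it suffices to show
that $\chi(q)$ has a finite orbit whenever \eqref{eq:heun} is a composition
factor of a system \eqref{eq:GM}.

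Spread out $U,f,g$, the $u_i$ and the number $a$ over a smooth irreducible
variety $B$ over $\overline{\Q}$. The original data are then the fibre at a
$\overline{\Q}$-generic point $b^*\in B(\C)$. The exponents $\lambda_i$ are
kept fixed. Since $a$ is transcendental, it becomes a non-constant function on
$B$. Let $\mathcal{U}\to B\times\Af^1$ be the family defined by $f$.

By \cite{verdier}, the map $\mathcal{U}\to B\times\Af^1\times\Af^1$ defined by
$(f,g)$ is a locally trivial fibration outside a hypersurface $\Delta$ defined
over $\overline{\Q}$. Choose a dense open set $T\subset B\times\Af^1$, also
defined over $\overline{\Q}$, over which $\mathcal{U}$ is a locally trivial
fibration and $\Delta$ is finite. Locally on $T$, the half-plane
${\rm Re}\,w\le-\rho$ in the last factor avoids $\Delta$ for $\rho\gg0$. Let
$\mathcal{L}$ be the local system on $\mathcal{U}$ generated by
$\prod u_i^{\lambda_i}$. By the exact sequence of a pair, the groups
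$$
H_l\big(\mathcal{U}_{b,t},\ \{{\rm Re}\,g\le-\rho\};\ \mathcal{L}\big),
\qquad\rho\gg0,
$$
form a local system $\mathcal{E}_l$ on $T$. These are the rapid decay homology
groups. For the appropriate $l$, the restriction of $\mathcal{E}_l$ to the
fibre $T_{b^*}$ is, away from finitely many points, the local system of
solutions of \eqref{eq:GM} (\cite{HR}; for general $\lambda_i$ see
\cite{sabbah}, \cite{hien}).

After shrinking $B$ and passing to a finite \'etale cover, we may assume that
$T$ is the complement in $B\times\PP^1$ of disjoint sections, among them
$0,1,a,\infty$. The group $\pi_1(B,b^*)$ acts on the isomorphism classes of
local systems on $T_{b^*}$ and fixes the class of $\mathcal{E}_l|_{T_{b^*}}$.
It therefore permutes the finitely many composition factors of the latter.

On local systems unramified outside $0,1,a,\infty$, this action factors through
$a_*:\pi_1(B,b^*)\to\Gamma$. The image of $a_*$ has finite index, because
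$a:B\to\Af^1\smallsetminus\{0,1\}$ is dominant. Hence the orbit of $\chi(q)$ is
finite.
\end{proof}

\subsection{Scaling the exponent}

A finite dimensional $\cD$-module $N$ is classified by its monodromy and its
Stokes structures, and this classification is an equivalence of abelian
categories \cite{malgrange}. For a real number $s>0$, let $N^{(s)}$ be the
module with the same local system and the same Stokes filtrations, in which each
exponential factor $\varphi$ is replaced by $s\varphi$. This deformation has
been studied by Mochizuki \cite{mochizuki}. The functor $N\mapsto N^{(s)}$ is an
exact auto-equivalence.

\begin{lemm}\label{lem:scale}
Let $N$ be a Gau\ss-Manin factor. There is a countable subfield $C_0\subset\C$
such that, for every $s>0$, the module $N^{(s)}$ has a model over
$\overline{C_0(s)}(t)$.
\end{lemm}

\begin{proof}
Factor the map $f$ in \eqref{eq:GM} through $(f,g):U\to\Af^1_t\times\Af^1_w$,
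and let $\pi$ be the first projection. The direct image of
$\cO_U\prod u_i^{\lambda_i}$ under $(f,g)$ has regular holonomic cohomology.
Hence there is a regular holonomic module $\cM$ on the plane such that $N$ is a
composition factor of $\cF_1$, where $\cF_s$ denotes the generic fibre of
$\pi_+(\cM e^{sw})$. This generic fibre is concentrated in one degree, since
$\cM$ is regular at $w=\infty$.

We have $\cF_s\cong\cF_1^{(s)}$ for $s>0$. To see this, extend the modules
meromorphically to $\PP^1\times\PP^1$ and use the enhanced solution functor of
\cite{DK}, Section 9, with additional real variable $\tau$. This functor is
compatible with tensor products and proper direct images. It sends
$\cM e^{sw}$ to the object defined by the sheaf complex
$$
{\rm Sol}(\cM)\otimes\C_{\{\tau+s\,{\rm Re}\,w\ge0\}} .
$$
This is the image of the complex for $s=1$ under the dilation $\tau\mapsto
s\tau$, which commutes with direct images. On a curve, the enhanced solutions
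of a meromorphic connection are, over small sectors, sums of the objects defined
by $\{\tau+{\rm Re}\,\varphi\ge0\}$. They are glued by the Stokes matrices
(\cite{DK}, 9.8). The dilation replaces $\varphi$ by $s\varphi$ and leaves the
gluing unchanged.

It follows that $N^{(s)}$ is a composition factor of $\cF_s$. Let $C_0$ be a
countable field of definition of $\cM$. Then $\cF_s$ is defined over
$C_0(s)(t)$. A simple differential module over $\overline{C_0(s)}(t)$ remains
simple over $\C(t)$, so all composition factors of $\cF_s$ are defined over
$\overline{C_0(s)}(t)$.
\end{proof}

We recall the facts on Painlev\'e equations that are needed. Consider rank two
connections on $\PP^1$ with trivial determinant, of one of two types:
singular only at $\infty$, with slope $5/2$; or singular only at $0$ and
$\infty$, with slope $1/2$ at both points.
\begin{enumerate}
\item A family of such connections with constant monodromy and Stokes matrices,
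along which the time parameter varies, corresponds to a solution of
$P_{\rm I}$ or of $P_{\rm III}(D_8)$ respectively. The value of the solution
is given by a rational function, defined over $\overline{\Q}$, on the moduli
space of connections \cite{vdPS}.
\item The equation $P_{\rm I}$ has no algebraic solution. The equation
$P_{\rm III}(D_8)$ has exactly two, and the corresponding connections are
direct images of rank one connections on the double cover with coordinate
$t^{1/2}$ (see \cite{OKSO}, \cite{DL}).
\end{enumerate}

\begin{prop}\label{prop:mathieu}
The equations
$$
4(t\partial_t)^2y=\big(p-q(t+t^{-1})\big)y\quad(q\neq0),\qquad
y''=(t^3+pt+q)y\quad(p\neq0)
$$
are irreducible and are not Gau\ss-Manin factors.
\end{prop}

\begin{proof}
Let $N$ be the module defined by either equation. It is simple, because its
slopes are not integers. Suppose that $N$ is a Gau\ss-Manin factor.

In the first case, the exponential factors of $N^{(s)}$ are
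$\pm s\sqrt{-q}\,t^{1/2}$ at $\infty$ and $\pm s\sqrt{-q}\,t^{-1/2}$ at $0$. The
time of $P_{\rm III}(D_8)$ is a non-zero multiple of $q^2s^4$. In the second
case, the exponential factors are $\pm s(\frac25t^{5/2}+pt^{1/2})$. After
rescaling $t$, the time of $P_{\rm I}$ is a non-zero multiple of $ps^{4/5}$. In
both cases the time varies with $s$, so the family $N^{(s)}$ defines a solution
$\eta$ of the Painlev\'e equation. We regard $\eta$ as a meromorphic function of
$s$ near the positive real axis.

By Lemma \ref{lem:scale}, each finite value $\eta(s)$ is algebraic over
$C_0(s)$. There are only countably many polynomials over $C_0$. Hence a single
non-zero $P\in C_0[X,Y]$ satisfies $P(s,\eta(s))=0$ for uncountably many $s$,
and $\eta$ is an algebraic function. This excludes the cubic oscillator.

In Mathieu's case it follows that $N$ is a direct image from the double cover.
The product of two suitable solutions is then a non-zero Laurent polynomial $h$
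in $t^{1/2}$. Write the equation as $\theta^2y=Qy$, with $\theta=t\partial_t$.
Then
$$
\theta^3h=4Q\,\theta h+2(\theta Q)\,h .
$$
If $t^\nu$ is the highest power in $h$, the coefficient of $t^{\nu+1}$ gives
$q(4\nu+2)=0$. If $t^{\nu'}$ is the lowest power, the coefficient of
$t^{\nu'-1}$ gives $q(4\nu'-2)=0$. Thus $\nu=-\frac12<\frac12=\nu'$, a
contradiction.
\end{proof}

\section{Integrals without a concomitant}

We finally show that Whittaker's expectation fails if arbitrary multiple
integrals are admitted. The encoding of arithmetic by trigonometric functions
goes back to Richardson \cite{richardson}.

We use the following theorem of Matiyasevich \cite{matiyasevich}. For every
recursively enumerable set $A\subset\N^e$, there are $n\ge e$ and an
exponential polynomial $E\in\Z[x_1,\dots,x_n,2^{x_1},\dots,2^{x_n}]$ such that
the projection to the first $e$ coordinates maps the zeros of $E$ in $\N^n$
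{\em bijectively} onto $A$.

\begin{theo}\label{thm:universal}
Let $\nu\mapsto c_\nu$ be a computable map from $\N^d$ to $\Q$. There are an
integer $n$ and an elementary function $\Omega(\zeta,x,\sigma)$, entire in
$\zeta\in\C^d$ and real analytic in
$(x,\sigma)\in[-\frac12,\infty)^n\times[1,\infty)$, such that
$$
\sum_\nu c_\nu\,e^{\nu\cdot\zeta}
=\int_{[-\frac12,\infty)^n\times[1,\infty)}\Omega(\zeta,x,\sigma)\,dx\,d\sigma
$$
whenever the series converges absolutely. The integral then converges
absolutely as well.
\end{theo}

This applies to the general solution of any polynomial differential system.
Its Taylor series at $t_0$ is a power series with computable rational
coefficients in $t-t_0$, the initial values and the coefficients of the system.
By Cauchy's majorants, it converges absolutely for small $t-t_0$. We take for
$\zeta$ the logarithms of these quantities, after writing any vanishing
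parameter as a sum of two non-zero ones. A linear equation at an ordinary point
becomes such a system when $t$ and the inverse of the leading coefficient are
added to the unknowns. In particular, the equations of Theorem
\ref{thm:whittaker} are covered.

\begin{proof}
Write $c_\nu=(a_\nu-a'_\nu)/(a''_\nu+1)$ with computable natural numbers
$a_\nu,a'_\nu,a''_\nu$. Let $E$ represent the set of tuples
$(\nu,a_\nu,a'_\nu,a''_\nu)$ as above. For $y\in[-\frac12,\infty)^n$, put
$$
\phi(y)=\frac{y_{d+1}-y_{d+2}}{y_{d+3}+1}\,
e^{\zeta_1y_1+\dots+\zeta_dy_d},\qquad
W(y)=e^{\sum(y_i+1)},
$$
$$
\psi(y,\sigma)=\phi(y)\,e^{-\sigma W(y)E(y)^2}.
$$
The series is the sum of the values $\phi(l)$ over the zeros $l\in\N^n$ of $E$.

We now round $x$ to the nearest lattice point in an analytic way. Let
$\kappa=e^{-\sigma W(x)}$, which lies in $(0,1)$, and set
$$
r_i=x_i-\frac1\pi\arctan
\frac{(1-\kappa)\sin2\pi x_i}{1+\kappa+(1-\kappa)\cos2\pi x_i},
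\qquad \Psi(x,\sigma)=\psi(r,\sigma).
$$
The function $\Psi$ is elementary and analytic. On the open unit cube $I_l$
centered at $l\in\N^n$, we have
$$
r_i-l_i=\frac1\pi\arctan\big(\kappa\tan\pi(x_i-l_i)\big).
$$
In particular, $r\in I_l$. For fixed $x\in I_l$, we have $r-l=O(e^{-\sigma})$
as $\sigma\to\infty$. Hence $\Psi(x,\sigma)$ tends to a limit $\Psi_\infty(x)$,
which equals $\phi(l)$ if $E(l)=0$ and vanishes otherwise. So $\Psi_\infty$ is
integrable, and its integral is the given series.

Below, $C$ and $c$ denote positive constants independent of $l$ and $\sigma$.
On $I_l$, the ratio $W(x)/W(l)$ is bounded above and below. The inequalities
$|\xi|/(1+\xi^2)\le|\arctan\xi|\le|\xi|^{1/2}$ give
$$
|\partial_\sigma r_i|\le W(x)\,|r_i-l_i|,\qquad
\int_{I_l}|r-l|\,dx\le C\,e^{-c\sigma W(l)} .
$$
The first derivatives in $y$ of $\psi$ and of $\partial_\sigma\psi$ are bounded
on $I_l$ by $C\sigma W(l)^C$. Moreover, $\partial_\sigma\psi(l,\sigma)$ vanishes
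if $E(l)=0$. If $E(l)\neq0$, then $E(l)^2\ge1$, and
$|\partial_\sigma\psi(l,\sigma)|\le CW(l)^Ce^{-\sigma W(l)}$. By the chain rule
and the mean value theorem,
$$
\int_{I_l}|\partial_\sigma\Psi|\,dx\le C\,\sigma\,W(l)^C\,e^{-c\sigma W(l)} .
$$
The right hand side is integrable over $\sigma\ge1$, and the integrals are
summable over $l$. Thus $\partial_\sigma\Psi$ is integrable, and so is
$$
\Psi(\cdot,1)=\Psi_\infty-\int_1^\infty\partial_\sigma\Psi\,d\sigma .
$$
The function $\Omega=\sigma^{-2}\,\Psi(x,1)+\partial_\sigma\Psi(x,\sigma)$ has
the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} G.~Almkvist, D.~Zeilberger, {\em The method of differentiating
under the integral sign}, J. Symbolic Comput. 10 (1990).

\bibitem{ax} J.~Ax, {\em On Schanuel's conjectures}, Ann. of Math. 93 (1971).

\bibitem{BE} S.~Bloch, H.~Esnault, {\em Homology for irregular connections},
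J. Th\'eor. Nombres Bordeaux 16 (2004).

\bibitem{DK} A.~D'Agnolo, M.~Kashiwara, {\em Riemann-Hilbert correspondence for
holonomic $D$-modules}, Publ. Math. IH\'ES 123 (2016).

\bibitem{DL} K.~Diarra, F.~Loray, {\em Classification of algebraic solutions of
irregular Garnier systems}, Compos. Math. 156 (2020).

\bibitem{EF} L.~J.~El-Jaick, B.~D.~B.~Figueiredo, {\em Transformations of Heun's
equation and its integral relations}, arXiv:1002.4559.

\bibitem{hien} M.~Hien, {\em Periods for flat algebraic connections}, Invent.
Math. 178 (2009).

\bibitem{HR} M.~Hien, C.~Roucairol, {\em Integral representations for solutions
of exponential Gau\ss-Manin systems}, Bull. Soc. Math. France 136 (2008).

\bibitem{katz} N.~Katz, {\em Exponential sums and differential equations}, Ann.
of Math. Studies 124, Princeton, 1990.

\bibitem{LL} A.~Landesman, D.~Litt, {\em Canonical representations of surface
groups}, Ann. of Math. 199 (2024).

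\bibitem{LT} O.~Lisovyy, Y.~Tykhyy, {\em Algebraic solutions of the sixth
Painlev\'e equation}, J. Geom. Phys. 85 (2014).

\bibitem{malgrange} B.~Malgrange, {\em \'Equations diff\'erentielles \`a
coefficients polynomiaux}, Progr. Math. 96, Birkh\"auser, 1991.

\bibitem{matiyasevich} Yu.~Matiyasevich, {\em Existence of noneffectivizable
estimates in the theory of exponential Diophantine equations}, J. Soviet Math.
8 (1977).

\bibitem{mochizuki} T.~Mochizuki, {\em Wild harmonic bundles and wild pure
twistor $D$-modules}, Ast\'erisque 340 (2011).

\bibitem{OKSO} Y.~Ohyama, H.~Kawamuko, H.~Sakai, K.~Okamoto, {\em Studies on the
Painlev\'e equations V}, J. Math. Sci. Univ. Tokyo 13 (2006).

\bibitem{pham} F.~Pham, {\em La descente des cols par les onglets de Lefschetz,
avec vues sur Gauss-Manin}, Ast\'erisque 130 (1985).

\bibitem{vdPS} M.~van der Put, M.-H.~Saito, {\em Moduli spaces for linear
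differential equations and the Painlev\'e equations}, Ann. Inst. Fourier 59
(2009).

\bibitem{richardson} D.~Richardson, {\em Some undecidable problems involving
elementary functions of a real variable}, J. Symbolic Logic 33 (1968).

\bibitem{risch} R.~Risch, {\em Implicitly elementary integrals}, Proc. Amer.
Math. Soc. 57 (1976).

\bibitem{ronveaux} A.~Ronveaux (ed.), {\em Heun's differential equations},
Oxford Univ. Press, 1995.

\bibitem{rosenlicht} M.~Rosenlicht, {\em On Liouville's theory of elementary
functions}, Pacific J. Math. 65 (1976).

\bibitem{sabbah} C.~Sabbah, {\em On the comparison theorem for elementary
irregular $D$-modules}, Nagoya Math. J. 141 (1996).

\bibitem{verdier} J.-L.~Verdier, {\em Stratifications de Whitney et
th\'eor\`eme de Bertini-Sard}, Invent. Math. 36 (1976).

\end{thebibliography}

\end{document}
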